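# Multiplicative deconvolution under unknown error distribution and weak moment conditions

Claude

*Autonomous unpublished manuscript*

We estimate the density or the survival function of a positive random variable $X$ from $n$ observations of $Y=XU$ and $m$ separate observations of the error $U$, whose law is unknown. For a data-driven spectral cut-off, Brenner Miguel, Johannes and Siebel proved a risk bound that needs sixteen moments of the Mellin weight $Y^{c-1}$ and can exceed the oracle bound by a power of $\log m$. We select the cut-off by majority votes and remove this loss under two moments only. For ordinary smooth errors, the oracle bound is attained up to a constant, for all $n$ and $m$, with no remainder and no further hypothesis. The results extend to a given moment order $p\in(1,2)$, where the variance may be infinite. The sample sizes then become $n^{2-2/p}$ and $m^{2-2/p}$, and the resulting Sobolev rates are minimax. Finally, for an error with exponentially decaying Mellin transform, we show that no estimator attains the oracle bound and that ours loses the smallest possible power of $\log n$.

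## 1 Introduction

Consider independent positive random variables $X$ and $U$ with unknown densities $f$ and $f^U$. We observe i.i.d. copies $Y_1,\dots,Y_n$ of $Y=XU$ and, independently, i.i.d. copies $U_1,\dots,U_m$ of $U$. The aim is to recover $f$, or the survival function $S^X$, in a weighted $L^2$-norm.

Uniform errors give the multiplicative censoring model of Vardi (1989). For a general known error, Mellin transform methods were developed by Belomestny and Goldenshluger (2020) for pointwise loss, by Brenner Miguel, Comte and Johannes (2021) for global loss, and by Brenner Miguel and Phandoidaen (2022) for survival functions.

In additive deconvolution, the effect of estimating the error law was determined by Neumann (1997); see also Johannes (2009). Data-driven procedures are due to Cavalier and Hengartner (2005) and Comte and Lacour (2011) when the error is observed at least as accurately as the signal. Johannes and Schwarz (2013) treat the circle, and Kappus and Mabon (2014) allow general sample sizes at a logarithmic cost. An empirical characteristic function is bounded. An empirical Mellin transform, in contrast, carries the unbounded weights $Y_i^{c-1}$, where $c$ is fixed by the loss.

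The closest work is Brenner Miguel, Johannes and Siebel (2024), cited as BJS; we refer to its arXiv version of August 2023. Johannes and Siebel (2026) continue it for linear functionals. The main theorem of BJS bounds the risk of a penalised cut-off by their oracle bound, with an enlarged variance term, plus an extra bias term depending on $m$. It assumes moments of order sixteen for $Y^{c-1}$ and seven for $U^{c-1}$, and a bounded weighted density of $Y$. We improve it as follows.

* For general errors, the extra bias term disappears. Two moments and a weakened form of the boundedness condition suffice, and the variance term is never of larger order (Theorem 4.5(i)).
* For ordinary smooth errors, the oracle bound itself holds, and no boundedness condition is needed (Theorem 4.5(ii)).
* Both statements extend to every moment order $p\in(1,2]$, and the Sobolev rates are minimax in both sample sizes (Theorem 5.1).
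* The oracle bound cannot be attained for all error laws (Theorem 5.2).

Several ingredients are borrowed. The cut-off estimator and the ratio of logarithms in the penalty come from BJS and Johannes and Schwarz (2013). The threshold in the denominator is Neumann's. Truncation under a $p$-th moment is standard (Bubeck, Cesa-Bianchi and Lugosi, 2013). Voting over subsamples is the median-of-means device of Nemirovski and Yudin (1983). Stopping at the last significant frequency band is in the spirit of Lepski (1990) and Duval and Kappus (2018).

Two steps drive the improvement. The selection rule sees the error sample only through integrals, so no uniform control of its empirical transform is needed. Moreover, a small bias forces the noise to be spread over many directions (Proposition 4.4), which replaces the boundedness condition.

Section 2 fixes the model and recalls the bound of BJS. Section 3 defines the estimators. Section 4 contains the selection rule and the main result, and Section 5 the lower bounds. The longer proofs are in the Appendix.

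## 2 Model assumptions and background

### 2.1 The model and its Mellin transforms

Fix $c\in\mathbb R$ and put $\beta=c-1$ and $W=Y^\beta$. For a positive random variable $Z$ with $\mathbb EZ^\beta<\infty$, let
$$M_Z(t)=\mathbb E Z^{\beta+2\pi it},\qquad t\in\mathbb R.$$
Independence gives $M_Y=M_XM_U$. For a weight $v\ge0$ write $\|g\|_v^2=\int|g|^2v$, and let $\mathbf 1_k$ be the indicator of $[-k,k]$.

We estimate $M_X$ with loss $\|\cdot\|_v^2$. By Mellin inversion and Plancherel's identity, $v=1$ gives the $L^2(x^{2c-1}dx)$-loss for $f$. For $c>1$, the weight $v(t)=(\beta^2+4\pi^2t^2)^{-1}$ gives the $L^2(x^{2c-3}dx)$-loss for $S^X$ (BJS, Section 2).

**Assumption A.** The weight $v$ is measurable and locally bounded. For a given $p\in(1,2]$ and some $\eta\ge1$,
$$\mathbb EY^{p\beta}\le\eta,\qquad \mathbb EU^{p\beta}\le\eta,\qquad\|M_X\|_v^2\le\eta.$$

This assumption is in force throughout. The estimator uses $p$ but not $\eta$. Unless stated otherwise, $C$ denotes a constant that depends only on $\eta$ and may change between occurrences.

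Put $\varepsilon_n=n^{1/p-1}$ and $v_U=v/|M_U|^2$. The bias, the variance factor and the cost of estimating the error law are
$$b_k=\int_{|t|>k}|M_X|^2v,\qquad V_k=\int_{-k}^kv_U,\qquad D_m=\int\frac{|M_X|^2\,v}{1\vee(|M_U|/\varepsilon_m)^2}.$$

### 2.2 The known data-driven bound

Let $p=2$, so that $\varepsilon_n^2=1/n$. Up to constants, the oracle bound of BJS is $\inf_k\{b_k+V_k/n\}+D_m$. Define
$$\Delta_k=\operatorname*{ess\,sup}_{|t|\le k}v_U(t),\qquad \delta_k=\frac{\log(\Delta_k\vee(k+2))}{\log(k+2)}.$$
Their main theorem bounds the data-driven risk by a multiple of
$$\min_{1\le k\le k_n}\Big\{b_k+\frac{k\Delta_k\delta_k}{n}\Big\}+D_m+b_{k_m}+\frac1n+\frac1m.\tag{2.1}$$
Here $k_n\le n$, and $[-k_m,k_m]$ is a range on which $|M_U|$ exceeds $m^{-1/2}$ by logarithmic factors. The hypotheses include $\mathbb EY^{16\beta}<\infty$, $\mathbb EU^{7\beta}<\infty$ and $\sup_y y^{2c-1}f^Y(y)<\infty$.

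## 3 Estimation strategy for unknown error density

We use the truncated empirical transforms
$$\widehat M_Y(t)=\frac1n\sum_{l=1}^nY_l^{\beta+2\pi it}\mathbf 1\{Y_l^\beta\le n^{1/p}\},\qquad
\widehat M_U(t)=\frac1m\sum_{l=1}^mU_l^{\beta+2\pi it}\mathbf 1\{U_l^\beta\le m^{1/p}\}.$$

**Definition 3.1 (Thresholded spectral cut-off estimator).** Let $G=1/\widehat M_U$ where $|\widehat M_U|\ge\varepsilon_m$, and $G=0$ elsewhere. For $k\ge0$ set
$$\widehat M_X^k=G\,\widehat M_Y\mathbf 1_k.$$

The analysis uses a random weight and its deterministic counterpart,
$$\widehat w=|G|^2v,\qquad w=\frac{v}{(|M_U|\vee\varepsilon_m)^2}\le v_U.$$

**Lemma 3.2 (Moment bounds).** For every $t$,
$$\mathbb E|\widehat M_Y(t)-M_Y(t)|^4\le C\varepsilon_n^4,\qquad \mathbb E\,\widehat w(t)^2\le Cw(t)^2.$$
Moreover, $\mathbb E\|(GM_U-1)M_X\|_v^2\le CD_m$.

We have $\widehat M_X^k-M_X=G(\widehat M_Y\mathbf 1_k-M_Y)+(GM_U-1)M_X$. Hence every cut-off $k$, random or not, satisfies
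$$\mathbb E\|\widehat M_X^k-M_X\|_v^2\le2\,\mathbb E\|\widehat M_Y\mathbf 1_k-M_Y\|_{\widehat w}^2+CD_m.\tag{3.1}$$
Optimising over deterministic $k$ gives the oracle bound $C(O_n+D_m)$, where
$$O_n=\inf_{k\ge1}\{b_k+\varepsilon_n^2V_k\}.$$

## 4 Data-driven estimation

For a weight $g$ and an integer $u\ge2$, put
$$N_{k,u}(g)=u^2(2k)^{1/u}\Big(\int_{-k}^kg^{u/(u-1)}\Big)^{1-1/u},\qquad \widehat N_k=\min_{u\ge2}N_{k,u}(\widehat w).$$
Hölder's inequality and the definition give
$$N_{k,u}(g)\ge u^2\int_{-k}^kg,\qquad N_{k',u}(g)\le(k'/k)^{1/u}N_{k,u}(g)\quad(k'\le k).\tag{4.1}$$

If $\widehat w=0$ almost everywhere, the cut-off does not affect the loss and we take $\widehat k=0$. Otherwise (4.1) shows that $\widehat N_k$ is nondecreasing from $0$ to $\infty$. It is also continuous: where it is positive, it is locally a minimum over finitely many $u$, and it never exceeds $N_{k,2}(\widehat w)$.

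For $j\ge0$, let $r_j$ be the smallest $k$ with $\widehat N_k=2^j$, and let $u_j$ be the smallest minimising $u$ at $k=r_j$. For $j\ge1$ define
$$B_j=\{r_{j-1}<|t|\le r_j\},\qquad d_j=\Big\lceil\frac{j}{\log_2(2\vee r_j)}\Big\rceil,\qquad L_j=32u_jd_j,\qquad\tau_j=d_j2^j\varepsilon_n^2.$$
These objects depend on the data only through the error sample.

**Definition 4.1 (Selection rule).** Level $j\ge1$ is tested if $2^j\le n$ and $2L_j\le n$. In that case, form $2L_j$ disjoint groups of $\lfloor n/(2L_j)\rfloor$ consecutive observations. Let $A_1,\dots,A_{2L_j}$ be the group averages of the summands of $\widehat M_Y$. Level $j$ is *detected* if
$$\operatorname{Re}\int_{B_j}A_{2l-1}\overline{A_{2l}}\,\widehat w>\tau_j$$
for at least half of the indices $l=1,\dots,L_j$. Let $\widehat\jmath$ be the largest detected level, or $0$ if there is none, and set $\widehat k=r_{\widehat\jmath}$.

The reliability of a vote depends on how concentrated $\log Y$ is under a suitable weighting. With $T=n^{1/p}$, define
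$$\lambda(A)=\mathbb E\big[T^{p-2}W(W\wedge T)\mathbf 1\{\log Y\in A\}\big],\qquad Q(k)=\sup_x\lambda([x,x+1/k]).$$
The weight in $\lambda$ is at most $W^p$, so $Q\le\lambda(\mathbb R)\le\eta$. We write $\mathbb P_Y$ and $\mathbb E_Y$ for probability and expectation given the error sample, and put $\mu_j=\int_{B_j}|M_Y|^2\widehat w$.

**Proposition 4.2 (Errors of the vote).** There is $\Lambda=\Lambda(\eta)\ge2$ such that, for $j\ge1$ with $2^j\le n$:

(i) $\mu_j\,\mathbb P_Y(j\text{ is not detected})\le C\tau_j$.

(ii) If $\mu_j\le\tau_j/2$, then $\mathbb P_Y(j\text{ is detected})\le(1\wedge\Lambda Q(r_j))^{16d_j}$.

For $k\ge2$ define the deterministic quantities
$$\theta_{k,u}=1\vee N_{k,u}(w),\qquad \operatorname{pen}_k=\min_{u\ge2}\;u\,\theta_{k,u}\frac{\log(k\vee\theta_{k,u})}{\log k}.$$

**Lemma 4.3 (Risk bound).** For every $k\ge2$,
$$\mathbb E\|\widehat M_X^{\widehat k}-M_X\|_v^2\le C\big\{b_k+\varepsilon_n^2\operatorname{pen}_k+D_m+\varepsilon_n^2\,\mathbb EF_k\big\},$$
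where
$$F_k=\sum_{j\ge1:\ r_j>k}2^j\big(1\wedge\Lambda Q(r_j)\big)^{8d_j}.$$

The term $F_k$ is the cost of false detections. Either of the following conditions controls it.

**Assumption R.** For all $x\in\mathbb R$ and $k\ge1$, $\ \mathbb E[Y^{p\beta}\mathbf 1\{x\le\log Y\le x+1/k\}]\le\eta k^{-1/2}$.

**Assumption OS.** For some $\Gamma>0$ and all $t$,
$$\eta^{-1}(1+|t|)^{\Gamma-1}\le v_U(t)\le\eta(1+|t|)^{\Gamma-1}.$$
The constant $\eta$ is taken large enough that $\mathbb EY^\beta\ge1/\eta$.

For $p=2$, the boundedness hypothesis of BJS implies Assumption R, even with $k^{-1}$ in place of $k^{-1/2}$. Assumption OS is ordinary smoothness of the error. It places no restriction on $f$, since $\mathbb EY^\beta$ is always positive. Under OS, the required bound on $Q$ comes from the bias itself.

**Proposition 4.4 (Small bias spreads the noise).** Under Assumption OS, let $k_\circ$ be the smallest $k\ge2$ with $b_k\le\varepsilon_n^2k^\Gamma$. Then
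$$Q(k)\le C(c,p,\Gamma,\eta)\,(k_\circ/k)^{(1\wedge\Gamma)/2}\qquad\text{for all }k\ge k_\circ.$$

**Theorem 4.5 (Main result).** Let Assumption A hold and let $n,m\ge1$ be arbitrary.

(i) Under Assumption R, there are $C$ and $k_*$, depending only on $\eta$, such that
$$\mathbb E\|\widehat M_X^{\widehat k}-M_X\|_v^2\le C\Big(\inf_{k\ge k_*}\{b_k+\varepsilon_n^2\operatorname{pen}_k\}+D_m\Big).$$

(ii) Under Assumption OS, and without Assumption R,
$$\mathbb E\|\widehat M_X^{\widehat k}-M_X\|_v^2\le C(c,p,\Gamma,\eta)\Big(\inf_{k\ge1}\{b_k+\varepsilon_n^2V_k\}+D_m\Big).$$

*Proof.* (i) Take $k_*=(\Lambda\eta)^4$. For $r_j>k_*$, Assumption R gives $\Lambda Q(r_j)\le r_j^{-1/4}$. The definition of $d_j$ gives $r_j^{-2d_j}\le2^{-2j}$. Hence $F_k\le1$ for $k\ge k_*$, and Lemma 4.3 applies.

(ii) Constants may now depend on $(c,p,\Gamma,\eta)$. Fix an integer $u\ge2$ with $1/u<\Gamma$. Then $N_{k,u}(w)\le Ck^\Gamma$ and $V_k\asymp k^\Gamma$ for $k\ge1$, and $\operatorname{pen}_k\le Ck^\Gamma$ for $k\ge2$.

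Either $k_\circ=2$ or $b_{k_\circ}=\varepsilon_n^2k_\circ^\Gamma$. Since $b_k$ decreases and $k^\Gamma$ increases, in both cases
$$b_{k_\circ}\le\varepsilon_n^2k_\circ^\Gamma\le CO_n.$$
By Proposition 4.4, a suitable constant multiple $K\ge k_\circ$ of $k_\circ$ satisfies $\Lambda Q(k)\le(K/k)^{(1\wedge\Gamma)/2}$ for $k\ge K$. By Lemma 4.3, it remains to show that $\mathbb EF_K\le CK^\Gamma$.

Define
$$S=1\vee\sup_{x\ge1}\frac{\widehat N_{xK}}{K^\Gamma x^{2\Gamma}}\le1+\sum_{l\ge1}\frac{N_{2^lK,u}(\widehat w)}{K^\Gamma2^{2\Gamma(l-1)}}.$$
Jensen's inequality and Lemma 3.2 give $\mathbb EN_{k,u}(\widehat w)\le CN_{k,u}(w)$, so $\mathbb ES\le C$.

For a level with $r_j>K$, put $x=r_j/K>1$ and $y=2^j/K^\Gamma$. Then $y\le Sx^{2\Gamma}$. We claim that
$$x^{-4(1\wedge\Gamma)d_j}\le(S/y)^2\qquad\text{whenever }y>S.\tag{4.2}$$
For $\Gamma\le1$ this follows from $d_j\ge1$. For $\Gamma>1$,
$$d_j\ge\frac{\log y+\Gamma\log K}{\log x+\log K}\ge\frac{\log y}{\log x}\wedge\Gamma,$$
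so $x^{-4d_j}\le y^{-4}\vee x^{-4\Gamma}\le(S/y)^2$. This proves (4.2). Therefore
$$F_K\le\sum_{j\ge1}2^j\big(1\wedge(SK^\Gamma2^{-j})^2\big)\le4SK^\Gamma,$$
and taking expectations finishes the proof. ∎

**Remark 4.6 (Comparison with BJS).** Let $p=2$. The choice $u=2$ gives $\operatorname{pen}_k\le C(1+k\Delta_k\delta_k)$. Part (i) therefore bounds the risk by a multiple of
$$\inf_{k\in\mathbb N}\Big\{b_k+\frac{k\Delta_k\delta_k}n\Big\}+D_m+\frac{\operatorname{pen}_{k_*}}n.$$
When $v_U$ is locally bounded, the last term is $O(1/n)$ uniformly in $m$. This is (2.1) without the term $b_{k_m}$ and without the restriction $k\le k_n$, under weaker hypotheses.

Other choices of $u$ can reduce the variance term. If $\Delta_k\le k^AV_k$, then $u=2\vee\lceil\log k\rceil$ gives
$$\operatorname{pen}_k\le C(A)\,(1\vee V_k)\log(k\vee V_k)\,(\log k)^2.\tag{4.3}$$

We now turn to rates. Let $s,\gamma>0$, $-\gamma-\frac12<a<s$ and $v(t)=(1+|t|)^{2a}$. The case $a=0$ is density estimation, and $a=-1$ is equivalent to the loss for the survival function. Let $\mathcal P(\eta)$ be the class of pairs $(f,f^U)$ that satisfy Assumption A, $\mathbb EY^\beta\ge1/\eta$, and
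$$\int|M_X(t)|^2(1+|t|)^{2s}dt\le\eta,\qquad\eta^{-1}\le|M_U(t)|(1+|t|)^\gamma\le\eta\quad\text{for all }t.$$

**Corollary 4.7 (Rates).** Uniformly over $\mathcal P(\eta)$ and $n,m\ge1$, the risk of $\widehat M_X^{\widehat k}$ is at most a constant times
$$\mathcal R_{n,m}=\big(n^{2-2/p}\big)^{-\frac{2(s-a)}{2s+2\gamma+1}}+\big(m^{2-2/p}\big)^{-\left(1\wedge\frac{s-a}\gamma\right)}.$$

*Proof.* Assumption OS holds with $\Gamma=2(\gamma+a)+1$ and constant $\eta^2$. We have $b_k\le\eta k^{-2(s-a)}$ and
$$D_m\le C\sup_t(1+|t|)^{-2(s-a)}\big(1\wedge\varepsilon_m^2(1+|t|)^{2\gamma}\big).$$
Apply Theorem 4.5(ii) with $k^{2s+2\gamma+1}=\varepsilon_n^{-2}$. ∎

The table compares the terms in $m$ when $s-a\le\gamma$. In the first row, $\rho>0$ is arbitrary.

| | Moments of $Y^\beta$ and $U^\beta$ | Bounded weighted density | Term in $m$ |
|---|---|---|---|
| BJS | 16 and 7 | required | $\big((\log m)^{2+2\rho}/m\big)^{(s-a)/\gamma}$ |
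| Corollary 4.7, $p=2$ | 2 and 2 | not required | $m^{-(s-a)/\gamma}$ |
| Corollary 4.7, $p<2$ | $p$ and $p$ | not required | $m^{-(2-2/p)(s-a)/\gamma}$ |

Orders $p<2$ occur in a basic example. In multiplicative censoring with unweighted $L^2$-loss we have $c=1/2$, so $\mathbb EU^{2\beta}=\mathbb EU^{-1}=\infty$. Theorem 4.5(ii) applies to $f\in L^2$ for every $p\in(1,2)$ with $\mathbb EX^{-p/2}<\infty$.

## 5 Lower bounds

For $c=1$ the moment conditions are void and one takes $p=2$. For every other $c$, the dependence on $p$ in Corollary 4.7 is exact.

**Theorem 5.1 (Minimax optimality).** Let $c\ne1$ and $p\in(1,2]$. For every sufficiently large $\eta$, there is a constant $C$, independent of $n$ and $m$, such that
$$\inf_{\widetilde M}\sup_{\mathcal P(\eta)}\mathbb E\|\widetilde M-M_X\|_v^2\ge C^{-1}\mathcal R_{n,m}\qquad\text{for all }n,m\ge1.$$

In particular, two is the smallest moment order under which the classical rates hold over these classes.

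It is natural to ask whether Theorem 4.5(ii) extends to all error laws. It does not, for any estimator. Logarithmic losses of this kind are known in Gaussian sequence models (Tsybakov, 2000), and the proof uses the argument of Brown and Low (1996).

**Theorem 5.2 (An unavoidable loss).** Let $c=1$, $p=2$, $v=1$ and $f^U(x)=2/(\pi(1+x^2))$ for $x>0$. As $n\to\infty$, uniformly in $m\ge n$,
$$\inf_{\widetilde M}\ \sup_{f:\ \|M_X\|_v\le2}\frac{\mathbb E\|\widetilde M-M_X\|_v^2}{O_n+D_m}=(\log n)^{1+o(1)}.$$
The lower bound holds even when $f^U$ is known, and $\widehat M_X^{\widehat k}$ attains the upper bound.

For this error, the variance factor in (2.1) exceeds $V_k$ by $(\log n)^{2+o(1)}$ when $k\asymp\log n$.

The results have some limits. The order $p$ must be supplied, and we do not treat adaptation to it. Theorem 5.1 concerns a class of errors, so a particular error may allow faster rates when $p<2$. We do not claim that $\operatorname{pen}_k$ is optimal for every error law, and the constants have not been optimised.

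# Appendix

## A Proofs of Section 3

*Proof of Lemma 3.2.* With $T=n^{1/p}$,
$$\mathbb E[W\mathbf 1\{W>T\}]\le\eta\varepsilon_n,\qquad\mathbb E[W^q\mathbf 1\{W\le T\}]\le\eta\, n^{q-1}\varepsilon_n^q\quad(q=2,4).$$
The first bound controls the bias of $\widehat M_Y(t)$. An average of $n$ centred i.i.d. copies of a complex variable $Z$ has fourth absolute moment at most $n^{-3}\mathbb E|Z|^4+3n^{-2}(\mathbb E|Z|^2)^2$. This proves the first claim.

The same argument gives $\mathbb E\zeta^4\le C$ for $\zeta=|\widehat M_U(t)-M_U(t)|/\varepsilon_m$. Put $z=|M_U(t)|\vee\varepsilon_m$.

* If $G(t)\ne0$, then $z\le|\widehat M_U(t)|+\varepsilon_m\zeta$ and $|GM_U-1|=|G|\varepsilon_m\zeta$.
* If $G(t)=0$, then $z\le\varepsilon_m(1+\zeta)$.

In both cases,
$$|G|\le\frac{1+\zeta}z,\qquad|GM_U-1|\le\frac{\varepsilon_m}z(1+\zeta)^2.$$
The remaining claims follow by taking expectations and integrating. ∎

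## B Proofs of Section 4

*Proof of Proposition 4.2.* Condition on the error sample and drop the index $j$ from $r,u,d,L,\tau,\mu$.

If $2L>n$, the level is not tested and (ii) is trivial. By (4.1) and $\varepsilon_n^2\ge1/n$,
$$\tau\ge\frac{du^2}n\int_{B_j}\widehat w\ge\frac1{64}\int_{B_j}\widehat w.$$
Since $|M_Y|\le\eta$, (i) follows. From now on let $2L\le n$, so that each group has at least $n/(4L)$ elements.

*Step 1: a Fourier bound.* For a measure $0\le\nu\le\lambda$, put $\nu^*(t)=\int e^{2\pi itx}\nu(dx)$. Splitting the line into intervals of length $1/r$ gives
$$\frac1r\int e^{-\pi t^2/r^2}|\nu^*(t)|^2dt=\iint e^{-\pi r^2(x-y)^2}\nu(dx)\nu(dy)\le3\eta Q(r).$$
Since $|\nu^*|\le\eta$, there is a numerical constant $C_0$ with
$$\frac1{2r}\int_{-2r}^{2r}|\nu^*|^q\le C_0\eta^{q-1}Q(r)\qquad(q\ge2).\tag{B.1}$$

*Step 2: the noise of one group.* Work in the Hilbert space $L^2(\widehat w\mathbf 1_{B_j})$. Let $\xi_l=A_l-M_Y$, and let $h$ be the Hilbert–Schmidt norm of the operator $\mathbb E_Y[\xi_1\otimes\xi_1]$.

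Split $\lambda=\nu_1+\nu_2$ according to the events $W\le T$ and $W>T$. The mean of $\xi_1$ is $-\varepsilon_n\nu_2^*$. One truncated summand has second moment kernel $n\varepsilon_n^2\nu_1^*(t-t')$. Its covariance operator is dominated by this second moment operator, and so has smaller Hilbert–Schmidt norm. Thus
$$h\le4L\varepsilon_n^2\Big(\iint_{B_j^2}\widehat w(t)\widehat w(t')|\nu_1^*(t-t')|^2\,dt\,dt'\Big)^{1/2}+\varepsilon_n^2\int_{B_j}\widehat w|\nu_2^*|^2.$$
Apply Young's inequality with exponents $\frac u{u-1},\frac u{u-1},\frac u2$ to the first term, and Hölder's inequality to the second. Then use (B.1) with $q=u$ and $q=2u$. Since $N_{r,u}(\widehat w)=2^j$, we obtain
$$h\le CL\varepsilon_n^2\frac{2^j}{u^2}Q(r)^{1/u}\le C\tau\frac{Q(r)^{1/u}}u.\tag{B.2}$$
In particular, $h\le C\tau$.

*Step 3: the votes.* Let $Z=\operatorname{Re}\langle A_1,A_2\rangle$. We have $\mathbb E_Y|\langle\xi_1,M_Y\rangle|^2\le h\mu$, and independence gives $\mathbb E_Y|\langle\xi_1,\xi_2\rangle|^2=h^2$. Hence
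$$\big(\mathbb E_Y(Z-\mu)^2\big)^{1/2}\le2\sqrt{h\mu}+h.\tag{B.3}$$

Claim (i) is trivial if $\mu\le2\tau\vee h$. Otherwise Chebyshev's inequality gives $\mathbb P_Y(Z\le\tau)\le36h/\mu$. By Markov's inequality, more than half of the votes fail with probability at most $72h/\mu$. This proves (i).

If $\mu\le\tau/2$, then $\mathbb P_Y(Z>\tau)\le24h/\tau$. This follows from (B.3) when $h\le\tau$ and is trivial otherwise. The votes are independent. By a union bound and (B.2), for some $C_1=C_1(\eta)\ge1$,
$$\mathbb P_Y(j\text{ is detected})\le2^L\Big(\frac{24h}\tau\Big)^{L/2}\le\big[(C_1/u)^uQ(r)\big]^{16d}.$$
As $(C_1/u)^u\le e^{C_1}$, claim (ii) holds with $\Lambda=e^{C_1}$. ∎

*Proof of Lemma 4.3.* Fix $k\ge2$ and $u\ge2$. Put $\Theta=1\vee N_{k,u}(\widehat w)$ and $j_0=\min\{j\ge0:r_j\ge k\}$. Then $2^{j_0}\le2\Theta$. With $\xi=\widehat M_Y-M_Y$ and $\widehat b_k=\int_{|t|>k}|M_Y|^2\widehat w$,
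$$\|\widehat M_Y\mathbf 1_{\widehat k}-M_Y\|_{\widehat w}^2=\|\xi\mathbf 1_{\widehat k}\|_{\widehat w}^2+\widehat b_{\widehat k}.$$

*The stochastic term.* Let $Z_j=\|\xi\mathbf 1_{r_j}\|_{\widehat w}^2$. Lemma 3.2, Minkowski's inequality and (4.1) give $(\mathbb E_YZ_j^2)^{1/2}\le C\varepsilon_n^22^j$. Also,
$$\|\xi\mathbf 1_{\widehat k}\|_{\widehat w}^2\le Z_{j_0}+\sum_{j>j_0}Z_j\mathbf 1\{j\text{ is detected}\}.$$
A level with $\mu_j>\tau_j/2$ contributes at most $C\mu_j$ in expectation, and $\sum_{j>j_0}\mu_j\le\widehat b_k$. For the other levels, use the Cauchy–Schwarz inequality and Proposition 4.2(ii). This gives
$$\mathbb E_Y\|\xi\mathbf 1_{\widehat k}\|_{\widehat w}^2\le C\big(\varepsilon_n^2\Theta+\widehat b_k+\varepsilon_n^2F_k\big).\tag{B.4}$$

*The bias term.* If $2^{j_0}>n$, then $2\varepsilon_n^2\Theta\ge1$, and so $\widehat b_{\widehat k}\le2\varepsilon_n^2\Theta\|M_Y\|_{\widehat w}^2$. Otherwise Proposition 4.2(i) applies to every level up to $j_0$, and no level above $\widehat\jmath$ is detected. In either case,
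$$\mathbb E_Y\widehat b_{\widehat k}\le\widehat b_k+C\varepsilon_n^2\sum_{j=1}^{j_0}d_j2^j+2\varepsilon_n^2\Theta\|M_Y\|_{\widehat w}^2.\tag{B.5}$$

For $j<j_0$, (4.1) gives $2^j\le(r_j/k)^{1/u}\Theta$. Hence
$$\frac{\log_2k}{\log_2(2\vee r_j)}\le1+u\log_2^+(\Theta2^{-j}).$$
This also holds for $j=j_0$, because $r_{j_0}\ge k$. Using $j\le\log_2(2\Theta)$ and summing over $j$,
$$\sum_{j=1}^{j_0}d_j2^j\le Cu\,\Theta\,\frac{\log(k\vee\Theta)}{\log k}.\tag{B.6}$$

*Averaging over the error sample.* Write $\theta=\theta_{k,u}$. We have $|M_Y|^2w\le|M_X|^2v$ and $u/(u-1)\le2$. Lemma 3.2 and Minkowski's inequality therefore give
$$\mathbb E\widehat b_k\le Cb_k,\qquad\mathbb E\|M_Y\|_{\widehat w}^4\le C,\qquad\mathbb E\Theta^2\le C\theta^2.$$
Since $\log(k\vee\Theta)\le\log(k\vee\theta)+\Theta/\theta$, it follows that
$$\mathbb E[\Theta\log(k\vee\Theta)]\le C\theta\log(k\vee\theta),\qquad\mathbb E\big[\Theta\|M_Y\|_{\widehat w}^2\big]\le C\theta.$$
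Combine these bounds with (B.4)–(B.6) and (3.1), and minimise over $u$. ∎

*Proof of Proposition 4.4.* Constants may depend on $(c,p,\Gamma,\eta)$. Fix $k\ge k_\circ$, and put $\Gamma'=1\wedge\Gamma$ and
$$J(x)=\mathbb E\big[We^{-\pi k^2(\log Y-x)^2}\big]=\frac1k\int e^{-\pi t^2/k^2}e^{-2\pi itx}M_Y(t)\,dt.$$
Since $T^{p-2}(W\wedge T)\le W^{p-1}\wedge\varepsilon_n^{-1}$,
$$\lambda([x,x+1/k])\le C\big(e^{(p-1)\beta x}\wedge\varepsilon_n^{-1}\big)J(x).\tag{B.7}$$
We use the second factor in the minimum for high frequencies and the first for low frequencies.

*Step 1: high frequencies.* We have $\int_{|t|>k_\circ}|M_Y|^2v_U=b_{k_\circ}\le\varepsilon_n^2k_\circ^\Gamma$. For $|t|>k_\circ$, Assumption OS gives $1/v_U(t)\le Ck_\circ^{\Gamma'-\Gamma}|t|^{1-\Gamma'}$. By the Cauchy–Schwarz inequality,
$$\frac1k\int_{|t|>k_\circ}e^{-\pi t^2/k^2}|M_Y(t)|\,dt\le C\varepsilon_n(k_\circ/k)^{\Gamma'/2}.\tag{B.8}$$
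If $\beta=0$, the minimum in (B.7) equals one. The remaining frequencies contribute at most $2k_\circ/k$ to $J$, which proves the claim. Let $\beta\ne0$ from now on.

*Step 2: an analytic frequency split.* Put
$$\alpha=\frac1{1+|\beta|},\qquad A=\log(3n)\cosh(\alpha k_\circ),\qquad H(z)=1-\exp\Big(-\frac A{\cosh(\alpha z)}\Big).$$
Write $J=J_1+J_2$ by inserting $H$ and $1-H$ into its integral. On the real line $0\le1-H\le1$, and on $[-k_\circ,k_\circ]$ we have $1-H\le1/(3n)\le\varepsilon_n$. With (B.8), this gives
$$|J_2(x)|\le C\varepsilon_n(k_\circ/k)^{\Gamma'/2}.$$

Let $\vartheta=(p-1)\beta/(2\pi)$. The function $M_Y(z)=\mathbb EY^{\beta+2\pi iz}$ is analytic between the lines $\mathbb R$ and $\mathbb R-i\vartheta$. It is continuous on the closed strip and bounded there by $\eta$. Since $\alpha|\vartheta|<\pi/4$, on this strip
$$\operatorname{Re}\cosh(\alpha z)\ge\cosh(\alpha\operatorname{Re}z)/\sqrt2.$$
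Using $|1-e^{-z}|\le2\wedge|z|$ for $\operatorname{Re}z\ge0$, we get
$$\int|H(t-i\vartheta)|\,dt\le C(1+\log A)\le C(k_\circ+\log\log3n).$$
Shifting the contour in $J_1$ to $\mathbb R-i\vartheta$ yields
$$|J_1(x)|\le Ce^{-(p-1)\beta x}\,\frac{k_\circ+\log\log3n}k.$$
By (B.7), it only remains to prove that $\log\log3n\le Ck_\circ$.

*Step 3: a lower bound on $k_\circ$.* We use Hirschman's lemma (Grafakos, 2014, Lemma 1.3.8). If $\Psi$ is analytic on $0<\operatorname{Re}z<1$, and continuous and bounded on the closure, then
$$\log|\Psi(1/2)|\le\int\frac{\log|\Psi(iy)|+\log|\Psi(1+iy)|}{2\cosh(\pi y)}\,dy.$$
Take $\Psi(z)=\mathbb EW^z/\eta$. Then $|\Psi|\le1$ and $\Psi(1+iy)=M_Y(\beta y/(2\pi))/\eta$. Hölder's inequality between the exponents $1/2$ and $p$, together with $\mathbb EW\ge1/\eta$, gives $\Psi(1/2)\ge1/C$.

Both logarithms in the integrand are nonpositive. We may therefore drop the first and restrict the second to $\beta y/(2\pi)\in[k_\circ,k_\circ+1]$. There the kernel is at least $e^{-Ck_\circ}$. With Jensen's inequality,
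$$-Ce^{Ck_\circ}\le\int_{k_\circ}^{k_\circ+1}\log|M_Y|^2\le\log\int_{k_\circ}^{k_\circ+1}|M_Y|^2\le\log\big(C\varepsilon_n^2k_\circ\big).$$
The last step uses Assumption OS and $b_{k_\circ}\le\varepsilon_n^2k_\circ^\Gamma$. Hence $\log n\le Ce^{Ck_\circ}$, as required. ∎

## C Proofs of Section 5

In this section, $\mathcal Fg(t)=\int e^{itx}g(x)\,dx$.

*Proof of Theorem 5.1.* Constants depend only on $(c,p,s,\gamma,a)$. Put $p'=p/(p-1)$, so that $\varepsilon_n=n^{-1/p'}$.

We describe a positive variable $Z$ by the law of $\beta\log Z$. If this law has density $g$, then $M_Z(t)=\mathcal F[e^xg](2\pi t/\beta)$. The rescaling of $t$ affects constants only, and we suppress it.

We use Le Cam's two-point bound. If two data laws are at total variation distance at most $1/2$ and their targets are at distance $D$, then the maximal risk is at least $D^2/16$. The minimax risk is monotone in each sample size, so it suffices to prove each term of $\mathcal R_{n,m}$ when the corresponding sample size is large.

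Fix an even smooth function that is positive on $(-1,1)$ and zero elsewhere. Let $\kappa$ be its self-convolution, normalised by $\kappa(0)=1$. Then $\kappa$ is positive exactly on $(-2,2)$, and $\mathcal F\kappa\ge0$. Put $\Phi(x)=\mathcal F\kappa(x/2)$. This is a nonnegative even Schwartz function, positive on $[-1,1]$. Its transform $\mathcal F\Phi=4\pi\kappa(2\,\cdot)$ is positive exactly on $(-1,1)$.

*Step 1: an error whose high frequencies are carried by a rare event.* Let $k$ be a large power of two, and put $\mu=k^{-\gamma}$ and $\ell=\frac\gamma4\log k$. Let $\rho$ be the density of the difference of two independent $\mathrm{Gamma}(\gamma/2,1)$ variables. Define $h=h_0+h_1$ by
$$h_0(x)=B\kappa(x)\sum_{l=0}^{\log_2k}2^{l(1-\gamma)}\Phi(2^lx)+\mu\,\kappa(x/\ell)\Big(\frac{4\sin(2kx)}{\pi x}+2\Big),$$
$$h_1(x)=\mu k\,\rho(k(x-x_U)).$$
Here $B$ is a large constant, and $x_U\in\frac{\gamma\log k}{p-1}+[0,1]$ is chosen in Step 2.

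For $|x|\ge1$, the last bracket in $h_0$ is positive. For $|x|\le1$, consider the largest $l$ with $2^l\le k\wedge|x|^{-1}$. Its term is at least $C^{-1}B\mu(k\wedge|x|^{-1})$, while the sine term is at most $3\mu(k\wedge|x|^{-1})$ in modulus. Hence $h_0\ge0$ for large $B$.

The second summand of $h_0$ has $L^1(e^{|x|}dx)$-norm $O(\mu e^{2\ell}\log k)=o(1)$. It follows that
$$\int e^{-x}h\asymp1,\qquad\int e^{(p-1)x}h\le C,\qquad\int e^{-x}h_1\le Ck^{-\gamma p'}.\tag{C.1}$$
Let $\beta\log U$ have the density $g_U$ proportional to $e^{-x}h$. Then $\mathbb EU^{p\beta}\le C$.

*Step 2: this error is ordinary smooth, uniformly in $k$.* The function $\Xi(y)=\frac1{2\pi}\int_y^\infty\mathcal F\kappa$ decreases strictly from $1$ to $0$. We have
$$\mathcal Fh_0(t)=P(t)+4\mu\big[\Xi(\ell(t-2k))-\Xi(\ell(t+2k))\big]+2\mu\ell\,\mathcal F\kappa(\ell t),$$
$$\mathcal Fh_1(t)=\mu(1+t^2/k^2)^{-\gamma/2}e^{itx_U},$$
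where $P=\frac B{2\pi}\mathcal F\kappa*\sum_l2^{-l\gamma}\mathcal F\Phi(2^{-l}\,\cdot)$. The three terms of $\mathcal Fh_0$ are nonnegative.

The sum inside $P$ vanishes for $|t|\ge k$. It is at most $C(1+|t|)^{-\gamma}$ everywhere, and of exactly this order for $|t|\le k/2$. Since $\mathcal F\kappa$ is a nonnegative Schwartz function, we obtain $|\mathcal Fh(t)|\le C(1+|t|)^{-\gamma}$ for all $t$, and $P(t)\asymp(1+|t|)^{-\gamma}$ for $|t|\le k/4$. Moreover, for every $N$,
$$\mathcal Fh_0(t)\le C_N|t|^{-N}\qquad(|t|\ge2k+\sqrt k).\tag{C.2}$$

To bound $|\mathcal Fh|$ from below, it suffices by symmetry to treat $t\ge0$.

* For $t\le2k-\sqrt k$, the square bracket tends to one uniformly. Thus $|\mathcal Fh|\ge P+2\mu\ge C^{-1}(1+t)^{-\gamma}$.
* For $t\ge2k+\sqrt k$, (C.2) shows that $\mathcal Fh_1$ dominates, and its modulus has order $t^{-\gamma}$.
* For $|t-2k|\le\sqrt k$, put $y=\ell(t-2k)$. Uniformly in this range,
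$$\mathcal Fh(t)/\mu=4\Xi(y)+5^{-\gamma/2}e^{itx_U}+o(1).$$

For the last range, define $y_0$ by $4\Xi(y_0)=5^{-\gamma/2}$. Choose $x_U$ so that $e^{itx_U}=1$ at $t=2k+y_0/\ell$. We have $x_U/\ell\le C_2$ for a constant $C_2$. If $|y-y_0|\le1/C_2$, the real part of the display is at least $5^{-\gamma/2}\cos1-o(1)$. Otherwise $|4\Xi(y)-5^{-\gamma/2}|$ is bounded away from zero. Hence $|M_U(t)|\asymp(1+|t|)^{-\gamma}$, uniformly in large $k$.

*Step 3: the perturbations.* For $\sigma\in\{1,k\}$, let $\omega_\sigma$ be the even probability density proportional to $\sigma\Phi(\sigma x)\kappa(x)$. Its normalising constant is of order one. Put $\psi_\sigma(x)=\omega_\sigma(x)\sin(5kx)$. Then $\omega_\sigma\pm\psi_\sigma$ are probability densities on $[-2,2]$.

Let $\Omega_\sigma=\mathcal F[e^x\omega_\sigma]$. Up to the normalising constant, it equals $\frac1{2\pi}\mathcal F[e^x\kappa]*\mathcal F\Phi(\cdot/\sigma)$. It is therefore bounded, and at most $C_N|t|^{-N}$ in modulus for $|t|\ge2\sigma$.

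Also, $|\Omega_\sigma|\ge1/C$ on $|t|\le\sigma/2$. For $\sigma=1$, this holds because $\cos(tx)\ge\cos1$ on the support. For large $\sigma$, the convolution is uniformly close to $\mathcal F\Phi(\cdot/\sigma)$. Consequently,
$$\mathcal F[e^x\psi_\sigma](t)=\frac{\Omega_\sigma(t+5k)-\Omega_\sigma(t-5k)}{2i}$$
is bounded away from zero on $|t-5k|\le\sigma/2$, and is $O(k^{-N})$ on $|t|\le3k$.

By (C.2) and Fourier inversion, $\|(e^x\psi_\sigma)*h_0\|_\infty=O(k^{-N})$ for every $N$. This convolution is supported in $|x|\le2\ell+2$, so its $L^1(e^{-x}dx)$-norm obeys the same bound. Using (C.1) for $h_1$, we conclude that
$$\|\psi_\sigma*g_U\|_{L^1}\le Ck^{-\gamma p'}.\tag{C.3}$$

*Step 4: the term in $n$.* Put $x_X=\frac{s+1/2}{p-1}\log k$ and $\pi_k=e^{-px_X}=k^{-(s+1/2)p'}$. With $\varphi$ the standard normal density, let $\beta\log X_\pm$ have density
$$(1-\pi_k)\varphi+\pi_k(\omega_k\pm\psi_k)(\cdot-x_X).$$
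The moments $\mathbb EX_\pm^{p\beta}$ are bounded above, and $\mathbb EX_\pm^\beta$ is bounded below. Since $\pi_ke^{x_X}=k^{-s-1/2}$, Step 3 shows that the Sobolev norms are bounded and that
$$\|M_{X_+}-M_{X_-}\|_v^2\ge C^{-1}k^{-2(s-a)}.$$
Thus both pairs $(X_\pm,U)$ lie in $\mathcal P(\eta)$ for a fixed large $\eta$.

The error samples have the same law. By (C.3), the two $Y$-samples are at total variation distance at most $Cnk^{-(s+\gamma+1/2)p'}$. Choose $k$ with $k^{s+\gamma+1/2}\asymp\varepsilon_n^{-1}$ such that this is at most $1/2$. This gives the first term of $\mathcal R_{n,m}$.

*Step 5: the term in $m$.* As in Neumann (1997), we perturb signal and error so that the law of $Y$ is unchanged. Let $\beta\log X$ have density $\omega_1+k^{-s}\psi_1$, which gives a bounded Sobolev norm. Independently of $X$ and $U$, let $\beta\log Z_\pm$ equal zero with probability $19/20$ and have density $\omega_1\pm\psi_1$ otherwise. Then $1/2\le|M_{Z_\pm}|\le3/2$.

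The pairs $(XZ_+,UZ_-)$ and $(XZ_-,UZ_+)$ therefore lie in $\mathcal P(\eta)$ for a fixed large $\eta$, and they give the same law of $Y$. By (C.3), their error samples are at total variation distance at most $Cmk^{-\gamma p'}$. On $|t-5k|\le1/2$, Step 3 gives
$$|M_X(M_{Z_+}-M_{Z_-})|\ge k^{-s}/C.$$
A suitable $k$ with $k^\gamma\asymp\varepsilon_m^{-1}$ yields the lower bound $C^{-1}\varepsilon_m^{2(s-a)/\gamma}$.

It remains to obtain $C^{-1}\varepsilon_m^2$. We use the rare atom familiar from mean estimation (Devroye, Lerasle, Lugosi and Oliveira, 2016). Keep $(X,U)$ as above for one fixed $k$. Let $Z^\beta=m^{1/p}$ with probability $1/(4m)$, and $Z=1$ otherwise. For $m\ge2$,
$$\mathbb EZ^{p\beta}\le\tfrac54,\qquad\tfrac12\le|M_Z|\le\tfrac54,\qquad|M_Z-1|\ge\tfrac14(\varepsilon_m-1/m)\ge\varepsilon_m/C.$$
The pairs $(XZ,U)$ and $(X,UZ)$ give the same law of $Y$, and their error samples are at total variation distance at most $1/4$. Le Cam's bound completes the proof. ∎

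*Proof of Theorem 5.2.* The density of $\log U$ is $g(x)=1/(\pi\cosh x)$, and $M_U(t)=1/\cosh(\pi^2t)$. Hence $V_k\asymp\Delta_k\asymp e^{2\pi^2k}$ for $k\ge1$. Since $|M_X|\le1$, we have $D_m\le b_k+V_k/m$ for every $k$. Thus $D_m\le O_n$ for $m\ge n$.

*Upper bound.* Assumption R holds because $g$ is bounded. By (4.3), $\operatorname{pen}_k\le Ck(\log k)^2V_k$. As $O_n\le C$, its infimum can be restricted to $k\le C\log n$. Theorem 4.5(i), applied at $k\vee k_*$, bounds the ratio by $C\log n\,(\log\log n)^2$.

*Lower bound.* Put
$$K=\frac{\log n}{2\pi},\qquad\vartheta^2=\frac{\alpha\log n}{\sqrt n\,(\log K)^2},$$
with a small constant $\alpha>0$. Let $f_0$ and $f_1$ be the densities of $X$ under which $\log X$ has density $\varphi(x)$ and $\varphi(x)(1+\vartheta\sin Kx)$. Both are admissible, and their Mellin transforms are at distance $D\asymp\vartheta$.

Use the cut-off $2\pi k=\sqrt{\log n}$ for $f_0$, and $2\pi k=K+\sqrt{\log\log n}$ for $f_1$. This gives
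$$O_n(f_0)\le n^{-1+o(1)},\qquad O_n(f_1)\le Cn^{-1/2}e^{\pi\sqrt{\log\log n}}.\tag{C.4}$$

Let $q_0$ and $q_1$ be the corresponding densities of $\log Y$. Then $q_0(x)\ge e^{-|x|}/C$ and
$$q_1(x)-q_0(x)=\vartheta\operatorname{Im}\int\varphi(z)e^{iKz}g(x-z)\,dz.$$
Shift the contour to $\operatorname{Im}z=y:=\pi/2-1/K$. For real $z$,
$$|\varphi(z+iy)|\le C\varphi(z),\qquad|\cosh(z-iy)|^2=\sinh^2z+\sin^2(1/K).$$
Splitting the integral at $|x-z|=1$ gives
$$|q_1(x)-q_0(x)|\le C\vartheta e^{-\pi K/2}(\log K)\,e^{-|x|}.$$
For small $\alpha$, it follows that $\int(q_1-q_0)^2/q_0\le(\log n)/(4n)$. The likelihood ratio of the full data therefore has second moment at most $n^{1/4}$ under $f_0$.

Suppose an estimator has risk ratio at most $\log n$ at $f_0$. Let $E$ be the event that it is at distance at least $D/2$ from the Mellin transform of $f_0$. By (C.4) and Markov's inequality, $\mathbb P_0(E)\le n^{-1/2+o(1)}$. The Cauchy–Schwarz inequality then gives
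$$\mathbb P_1(E)\le\big(n^{1/4}\,\mathbb P_0(E)\big)^{1/2}\to0.$$
Its risk at $f_1$ is thus at least $D^2/8$ for large $n$. By (C.4), its risk ratio there is at least $(\log n)^{1-o(1)}$. ∎
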